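\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{\Large Exact Solutions for Cellular Blind Interference Alignment ---\\
Null Space Multicast, Wireless Index Coding and Interference Diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine entire degrees of freedom (DoF) regions for broad families of cellular networks whose transmitters know only the connectivity. The main tool is a reduction from blind interference alignment to multicast network coding, in which the objects being multicast are the null spaces of the base stations. The resulting inner bound is exact, and equals the index coding capacity region, whenever the interfering links form a chordal bipartite graph or the interferers of each user form an arc of a circle. The serving links and the number of users per cell are arbitrary, and the region is a linear program of polynomial size. For general index coding, linear codes achieve the whole polymatroid bound if each block of the alignment graph is of one of these two types. Finally, we find in closed form the DoF region of every layout of cell-edge users whose number of antennas varies from cell to cell, provided base stations have at least as many antennas as users and the fading law is sign-symmetric. For such fading this settles the interference diversity problem posed by Jafar in 2012: the optimal value is $4/3$.
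\end{abstract}

\section{Introduction}

Cellular blind interference alignment was introduced by Jafar \cite{CB} and later developed as topological interference management \cite{TIM}. It asks for the DoF of a partially connected network with no channel state information at the transmitters (CSIT) beyond the connectivity. The cellular solutions in \cite{CB} were found one network at a time: three regular arrays, a cluster of four cells, and a multiple antenna example whose optimum was left open. Real layouts are irregular, their users want unequal rates, and their devices differ. This paper solves whole families of such networks. An example comes first.

\subsection{A Ten-Cell Downlink Network}

Place ten cells in two concentric rings of five, so that each cell borders two cells of its own ring and one of the other. On each side of every border is one user, who hears its own base station and the one across the border. All nodes have one antenna. How many DoF can each cell deliver?

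Aligned frequency reuse \cite{CB} silences some base stations and serves the users on their borders. A silent cell frees at most three neighbors, so at most seven cells are useful at a time, and no such scheme exceeds $7/10$ DoF per cell. The outer bound argument of \cite{CB} gives $3/4$. Section \ref{sec:edge} closes the gap with a scheme that ignores the global shape of the network.

\subsection{Background}

The DoF region is contained in the capacity region of an associated index coding problem, and linear solutions transfer between the two \cite{CB,TIM}. The standard outer bound for index coding is the polymatroid bound \cite{BKL,Arb}, a linear program of exponential size. It can be loose even with only two interferers per receiver \cite{SJ}.

The closest exact results are of three kinds.
\begin{itemize}
\item If the \emph{whole} connectivity graph is chordal bipartite, orthogonal access achieves the all-unicast DoF region, and otherwise it does not \cite{Yi}. This solves precisely the topologies that never need alignment.
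\item Where alignment is needed, Jafar \cite{TIM} and Sun and Jafar \cite{SJ} found the \emph{symmetric} capacity when no two cycles of the alignment graph share an edge.
\item Particular symmetric networks have been studied, including rings with neighboring side information \cite{MCJ} and hexagonal arrays \cite{GWJhex}.
\end{itemize}
Coherence time one is a different problem, with smaller DoF in general \cite{NA,DJ}. With multiple antennas, \cite{CB} showed that a macrocell can obtain $4/3$ DoF next to two fully loaded femtocells. We know of no matching outer bound in the literature.

\subsection{Results and Their Scope}

Our structural assumptions concern the \emph{interfering} links only. The serving links may close any number of cycles, so that orthogonal access is in general suboptimal.
\begin{enumerate}
\item {\it Null space multicast} (Theorems \ref{thm:inner} and \ref{thm:main}). A flow condition is sufficient for achievability in every single antenna downlink. For chordal or circular interference it is also necessary, against all codes.
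\item {\it Wireless index coding} (Theorem \ref{thm:blocks}). Linear codes achieve the entire polymatroid bound for a class of index coding problems that strictly contains the classes of \cite{TIM,SJ} described above. Uplink and downlink regions coincide for chordal interference.
\item {\it Interference diversity} (Theorem \ref{thm:mimo}). One family of inequalities describes the DoF region of multiple antenna cell-edge networks on any graph.
\end{enumerate}
We do not solve the general problem. For instance, a hexagonal array with users at all three-cell corners is outside our classes, and Theorem \ref{thm:mimo} requires the users within a cell to have equally many antennas. The coherence times we use are finite but are not optimized.

\section{The Cellular Blind Interference Alignment Problem}

\subsection{Problem Formulation}

A downlink has base stations $[K]=\{1,\dots,K\}$ and a finite set $\W$ of users, each with an independent message. User $e$ is served by base station $u(e)$ and also hears its \emph{interferer set} $S_e\subseteq[K]\setminus\{u(e)\}$. Let $\W_u$ be the users of cell $u$. We identify users with their messages, and write $d(\E)=\sum_{e\in\E}d_e$ and $D_u=d(\W_u)$ for total DoF.

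A family of subsets of $[K]$ is called
\begin{itemize}
\item \emph{chordal} if the elements can be numbered so that, for each $x$, the sets $S\cap[x]$ with $S\ni x$ in the family are nested;
\item \emph{circular} if the elements can be placed on a circle so that every set is an arc.
\end{itemize}
The first condition holds if and only if the incidence graph of the family is chordal bipartite, meaning that it has no induced cycle of length six or more. The numbering can then be found in polynomial time \cite{AF,Lubiw}. In particular, chordality is symmetric between elements and sets. Examples are singletons (cell-edge users), nested clusters, intervals of a line, and paths to the root in a hierarchy of tiers.

\subsection{Channel Model}

User $e$ observes
\[
Y_e(t)=\sum_{v\in S_e\cup\{u(e)\}}H_{ev}(t)X_v(t)+\text{noise},
\]
with unit variance complex Gaussian noise and power constraint $P$. Channel coefficients are constant over blocks of length $\tau$. They are i.i.d.\ across links, antennas and blocks, with a density on $\C$ and a finite second moment. Each receiver knows its own coefficients, and transmitters know none. Nodes have one antenna until Section \ref{sec:mimo}.

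As under the sufficient coherence assumption of \cite{CB}, the designer chooses $\tau$. The DoF region $\D$ is the closure of the union over $\tau$, and all our converses hold for every $\tau$. Put $\Lambda=\log(1+cP)$, with the constant $c$ so large that any one antenna receives at most $\Lambda$ bits per channel use.

Suppose a receiver can linearly recover $m$ symbols from one noiseless block for almost every channel. Then it obtains $m/\tau$ DoF, since the noise enhancement is almost surely finite and does not depend on $P$. Our regions are rational polytopes, so it suffices to achieve rational points.

In the associated index coding problem, a server with all messages broadcasts over a noiseless link of unit capacity, and each receiver knows the messages of the transmitters it does not hear. Its capacity region is $\D_{\rm IC}$.

\subsection{The Polymatroid Bound}

A polymatroid is a nondecreasing submodular set function with $f(\emptyset)=0$. Write $f(A|B)=f(A\cup B)-f(B)$, with commas denoting unions. Inside $f$, a set of cells stands for the set of their messages.

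For a receiver $r$, let $F_r$ be the undesired messages of the transmitters that it hears. Let $\mathcal P$ be the set of $d\ge0$ for which some polymatroid on the messages has $f(\W)\le1$ and $f(\E|F_r)\ge d(\E)$ for every $r$ and every set $\E$ of messages desired by $r$. In a downlink the last condition is
\begin{equation}\label{eq:dec}
f\big(e\,\big|\,S_e,\ \W_{u(e)}\setminus\{e\}\big)\ge d_e\qquad\text{for all }e.
\end{equation}
The next lemma is known \cite{CB,BKL,Arb}, and holds for arbitrary message sets.

\begin{lemma}\label{lem:poly}
$\D\subseteq\mathcal P$ and $\D_{\rm IC}\subseteq\mathcal P$.
\end{lemma}
\begin{proof}
Add a virtual receiver that hears every transmitter, with output $Y^n$ and coefficients $\HH$. Put $f(A)=I(W_A;Y^n|W_{A^c},\HH)/(n\Lambda)$, so that $f(\W)\le1$. For disjoint $A,B$,
\[
f(A|B)=I(W_A;Y^n|W_{(A\cup B)^c},\HH)/(n\Lambda),
\]
which is nonincreasing in $B$ because the messages are independent. Thus $f$ is a polymatroid. Given the messages outside $\E\cup F_r$, the virtual receiver can subtract all transmitters that $r$ does not hear, and is left with an output distributed as that of $r$. Fano's inequality gives the constraint in the limit. For index coding, replace $Y^n$ by the broadcast and $\Lambda$ by $1$.
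\end{proof}

\section{Null Space Multicast}

We design the receive filters first and derive the beams from them. A filter is a vector $\phi\in\C^\tau$, applied to a block by the bilinear product. If the signal of base station $v$ is annihilated by every $\phi$ in a \emph{null space} $\Phi_v$, then these filters remove $v$ whatever its channel coefficient. User $e$ needs filters in $\bigcap_{v\in S_e}\Phi_v$. Base station $u$ needs the filters of its users to be independent modulo $\Phi_u$. This is a rank condition for each cell, and generic network coding meets many rank conditions at once.

\subsection{An Inner Bound for Every Topology}

Let $\T$ be a family of sets of cells that contains $\emptyset$, all singletons and all $S_e$. Suppose each nonempty $T\in\T$ has an \emph{owner} $o(T)\in T$ such that $T^-=T\setminus\{o(T)\}\in\T$. Given numbers $a(T)\ge0$, form a flow network on $\T$ and a source $s$, with
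\begin{itemize}
\item an arc $s\to\emptyset$ of capacity $1$;
\item an arc $T^-\to T$ of capacity $a(T)$ for each nonempty $T$;
\item an arc $T\to T'$ of infinite capacity whenever $T'\subsetneq T$.
\end{itemize}
Node $T$ represents the filters that remove all base stations in $T$. Put $z_u=\sum_{T:\,o(T)=u}a(T)$.

Let $\mathcal F(\T)$ be the set of $d\ge0$ for which some choice of $a$ has the following property. \emph{For each cell $u$ separately, there is a flow from $s$ that delivers $z_u$ to the node $\{u\}$ and $d_e$ to the node $S_e$ for all $e\in\W_u$.} The flows of different cells do not compete for capacity.

\begin{theorem}\label{thm:inner}
In every downlink, linear schemes achieve $\mathcal F(\T)$. The same holds for the associated index coding problem.
\end{theorem}
\begin{proof}
We use the algebraic proof \cite{KM} of the multicast theorem \cite{ACLY}. Take $a,d$ rational, and $\tau$ such that $\tau a,\tau d$ are integral. Create $\tau$ source links with head $\emptyset$, and $\tau a(T)$ links with tail $T^-$ and head $T$. The source links carry the standard basis of $\C^\tau$. Every other link $p$ carries the vector defined by the linear system
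\begin{equation}\label{eq:sys}
\phi_p=\sum_{q:\ {\rm head}(q)\supseteq{\rm tail}(p)}\lambda_{pq}\,\phi_q ,
\end{equation}
with generic $\lambda$. The matrix of this system is the identity at $\lambda=0$, so it and all its principal submatrices are invertible.

Let $\Phi_u$ be the span of the $\phi_p$ with $u\in{\rm head}(p)$. If $u\in{\rm tail}(p)$, then every link on the right of (\ref{eq:sys}) has $u$ in its head. Solving these equations expresses all such $\phi_p$ through the links that have $u$ in the head but not in the tail. There are $\tau z_u$ of those, so $\dim\Phi_u\le\tau z_u$.

By integrality, the flow of cell $u$ decomposes into link-disjoint paths that start at source links. Of these, $\tau z_u$ end in a link whose head contains $u$. For each $e\in\W_u$, another $\tau d_e$ end in a link whose head contains $S_e$. Set $\lambda_{pq}=1$ when $p$ follows $q$ on a path, and $0$ otherwise. The final links then carry distinct basis vectors. Their vectors are therefore independent for generic $\lambda$, for all cells simultaneously.

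The first $\tau z_u$ of these vectors must be a basis of $\Phi_u$. Call the others the filters of the respective users. By independence, base station $u$ can choose $X_u\in\C^\tau$ so that $\phi\cdot X_u=0$ on $\Phi_u$, while $\phi\cdot X_u$ is a separate data symbol for each filter $\phi$ of its users. A filter of user $e$ lies in $\Phi_v$ for every $v\in S_e$. Its output is thus the desired symbol times $H_{e,u(e)}$, plus noise.

The construction also works over any large finite field, where broadcasting $\sum_uX_u$ is an index code.
\end{proof}

\subsection{Optimality for Chordal and Circular Interference}

If the interferer sets are chordal, let $\T$ consist of $\emptyset$, the singletons and all sets $S_e\cap[x]$, with $o(T)=\max T$. If they are circular, let $\T$ consist of $\emptyset$ and all proper arcs, each owned by its clockwise end. In both cases the sets owned by $x$ form a chain $\T_x$ that starts at $\{x\}$. Hence $|\T|\le K^2+1$.

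\begin{theorem}\label{thm:main}
If the interferer sets of a downlink are chordal or circular, then
\[
\D=\D_{\rm IC}=\mathcal P=\mathcal F(\T).
\]
In particular, linear beamforming is optimal, and the region is given by a linear program of size polynomial in $K$ and the number of users.
\end{theorem}

The converse turns each cut of the flow network into an information inequality. The key is the following lemma, a branching relative of the alignment chain bounds of \cite{MCJ,TIM}. Fix a cell $u$ and a polymatroid satisfying (\ref{eq:dec}). For sets of cells $Z,Z'$ put
\[
J(Z'|Z)=f(Z'|Z)-f(Z'|Z,u),\qquad\text{so that}\quad 0\le J(Z'|Z)\le f(Z'|Z).
\]

\begin{lemma}\label{lem:tree}
Let sets of cells $A_x$ be indexed by the vertices of a tree with root $\rho$ and parent map $\pi$. Let each user $e$ in a set $\E\subseteq\W_u$ be attached to a vertex $x$ with $A_x\subseteq S_e$. Then
\[
d(\E)\le f(u|A_\rho)+\sum_{x\ne\rho}J(A_{\pi(x)}|A_x).
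\]
\end{lemma}
\begin{proof}
For $\A\subseteq\W_u$ define $\ell(\A,Z)=d(\A)-f(\A\,|\,Z,\W_u\setminus\A)$. This has three properties.

(i) $\ell(\{e\},Z)\le0$ if $Z\subseteq S_e$, by (\ref{eq:dec}) and submodularity.

(ii) $\ell(\A\cup\mathcal B,Z)\le\ell(\A,Z)+\ell(\mathcal B,Z)$ for disjoint $\A,\mathcal B$. Indeed, with $\mathcal R=\W_u\setminus(\A\cup\mathcal B)$,
\[
f(\A,\mathcal B|Z,\mathcal R)=f(\A|Z,\mathcal R)+f(\mathcal B|Z,\mathcal R,\A)\ge f(\A|Z,\mathcal R,\mathcal B)+f(\mathcal B|Z,\mathcal R,\A).
\]

(iii) $\ell(\A,Z')\le\ell(\A,Z)+J(Z'|Z)$. Indeed, with $\mathcal R=\W_u\setminus\A$,
\[
\ell(\A,Z')-\ell(\A,Z)\le f(\A|Z,\mathcal R)-f(\A|Z,Z',\mathcal R)=f(Z'|Z,\mathcal R)-f(Z'|Z,u)\le J(Z'|Z).
\]

Let $\E_x$ be the users attached to $x$ or its descendants. By induction from the leaves, $\ell(\E_x,A_x)$ is at most the sum of $J$ over the edges below $x$. At the root, $d(\E)\le\ell(\E,A_\rho)+f(u|A_\rho)$, which gives the claim.
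\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:poly} and Theorem \ref{thm:inner}, it suffices to show $\mathcal P\subseteq\mathcal F(\T)$. Let $f$ witness a nonzero $d\in\mathcal P$. Scaling $f$ up, assume $f(\W)=1$. On each chain $T_1\subset\dots\subset T_m$ set
\[
a(T_i)=f(T_{i+1})-f(T_i)\quad(i<m),\qquad a(T_m)=1-f(T_m).
\]
Then $z_u=1-f(u)$.

Fix $u$. By max-flow min-cut, we must show that the capacity entering any nonempty $\X\subseteq\T$ is at least the demand inside $\X$. That capacity is infinite unless $\X$ is closed under supersets in $\T$, so assume it is. If $\emptyset\in\X$, the capacity is $1$. The demand is $z_u+D_u\le1$, because Lemma \ref{lem:tree} with the single set $\emptyset$ gives $D_u\le f(u)$. From now on let $\emptyset\notin\X$.

For each $x$ whose chain meets $\X$, let $A_x$ be the smallest member of $\T_x\cap\X$. Let $B_x$ be the smallest member of $\T_x$ with $B_x^-\in\X$, if there is one. Then $B_x\in\X$, so $B_x\supseteq A_x$. For all $T\in\T_x$ from $A_x$ up to but excluding $B_x$, the arc $T^-\to T$ enters $\X$. Their capacities telescope.
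\begin{itemize}
\item If $B_x$ does not exist, they sum to $1-f(A_x)$. Call $x$ a root.
\item Otherwise let $\pi(x)=o(B_x^-)$. Then $A_{\pi(x)}\subseteq B_x^-$, and they sum to $f(B_x)-f(A_x)\ge f(A_{\pi(x)}|A_x)$.
\end{itemize}
Attach each $e\in\W_u$ with $S_e\in\X$ to $x=o(S_e)$, so that $A_x\subseteq S_e$. The demand in $\X$ is the total DoF of the attached users, plus $z_u$ if $A_u=\{u\}$.

In the chordal case $\pi(x)<x$. In the circular case, numbering clockwise, $\pi(x)=x-1$ modulo $K$. So $\pi$ defines either a forest or one cycle through all the cells.

{\it Forest.} A tree with root $\rho$ contributes capacity at least
\[
1-f(A_\rho)+\sum_{x\ne\rho}f(A_{\pi(x)}|A_x)=1+\sum_{\text{edges }xy}f(A_x,A_y)-\sum_xf(A_x).
\]
The right side does not depend on the root, so we may take any vertex as $\rho$. If $\E$ is the set of users attached to this tree, Lemma \ref{lem:tree} bounds the contribution from below by
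\[
d(\E)+1-f(A_\rho)-f(u|A_\rho)=d(\E)+1-f(A_\rho,u)\ge d(\E).
\]
If $A_u=\{u\}$, root the tree containing $u$ at $u$, and the bound for that tree becomes $d(\E)+z_u$. Summing over the trees covers the demand.

{\it Cycle.} The capacity is at least
\[
\sum_xf(A_{x-1}|A_x)=\sum_xJ(A_{x-1}|A_x)+\sum_xf(A_{x-1}|A_x,u).
\]
Dropping $x=u$ from the first sum leaves a path rooted at $u$, and $f(u|A_u)=0$ since $u\in A_u$. By Lemma \ref{lem:tree}, the first sum covers the attached users. In the second sum take $x=u,u-1,\dots$ in turn. Each term is at least $f(A_{x-1}|A_u,A_{u-1},\dots,A_x)$. The sets $A_x$ cover all cells, so these terms telescope to $1-f(A_u)$. This is nonnegative, and equals $z_u$ if $A_u=\{u\}$.
\end{proof}

{\it Remark:} A base station may instead have a single message wanted by several users. Require one flow for each of them. Each user's filters map the annihilator of $\Phi_u$ onto $\C^{\tau D_u}$, so a generic subspace of dimension $\tau D_u$ in that annihilator serves them all. The converse applies to one user at a time, and both theorems remain valid.

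{\it Remark:} The five-user ring of \cite{CB,MCJ} has $S_e=\{e+2,e+3\}$ modulo $5$. Its $2/5$ DoF per user come from $a(\{x\})=1/5$ and $a(\{x-1,x\})=2/5$. Theorem \ref{thm:main} allows every user its own arc and its own rate.

\subsection{Cell-Edge Networks}\label{sec:edge}

Suppose $|S_e|\le1$ for all users. Let $d_{uv}$ be the total DoF of the users of cell $u$ whose interferer is $v$.

\begin{corollary}
For any layout, the DoF region is given by $d\ge0$, $D_u\le1$, and $d_{uv}+D_v\le1$ for $u\ne v$.
\end{corollary}
\begin{proof}
Here $\T$ consists of $\emptyset$ and the singletons. The flows exist if and only if $z_u+D_u\le1$ and $d_{uv}\le z_v$. The best choice is $z_u=1-D_u$.
\end{proof}

Suppose every cell has $\Delta$ neighbors and one user on each border. Summing the inequalities shows that the average DoF per cell is at most $\Delta/(\Delta+1)$. To attain this, give each cell a vector $\phi_u\in\C^{\Delta+1}$, with any $\Delta+1$ of them independent. Base station $u$ sends the block $X_u$ for which $\phi_u\cdot X_u=0$ and $\phi_v\cdot X_u$ is the symbol of its user facing $v$. That user applies $\phi_v$.

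The ten-cell network therefore has $3/4$ DoF per cell. The scheme also works on infinite graphs. It recovers the values $2/3$, $4/5$, $6/7$ for the arrays of \cite{CB}, and the total of $8/3$ for its four-cell cluster.

\section{Wireless Index Coding and Reciprocal Networks}

Now let each transmitter have one message. Each receiver $r$ desires an arbitrary set of messages and hears a set $S_r$ of other transmitters. This covers all uplinks and, through the associated problem, all of index coding. The \emph{alignment graph} \cite{TIM} joins two transmitters if they lie in a common $S_r$. Each $S_r$ is a clique, so it lies within a block, that is, a maximal connected subgraph with no cut vertex.

\begin{theorem}\label{thm:blocks}
Suppose that, for each block of the alignment graph, the sets $S_r$ contained in it form a chordal or a circular family. Then $\D=\D_{\rm IC}=\mathcal P$, and linear schemes achieve this region.
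\end{theorem}

If no two cycles share an edge, each block is a vertex, an edge or a cycle, and its cliques are arcs. So the theorem gives the full region for the class whose symmetric capacity was found in \cite{SJ}.

\begin{proof}
Take a rational $d\in\mathcal P$ with a rational witness. Multiply the witness by a common denominator $\tau$ to get an integer polymatroid $f$ with $f(\W)\le\tau$. We construct subspaces $V_x\subseteq\C^\tau$ such that, with $V_A=\sum_{x\in A}V_x$ and $g(A)=\dim V_A$,
\begin{equation}\label{eq:dom}
g\ge f\ \text{ on all sets},\qquad g=f\ \text{ on singletons and on the sets }S_r.
\end{equation}
This suffices. For every set $\E$ desired by $r$, it gives $g(\E|S_r)\ge f(\E|S_r)\ge\tau d(\E)$. By Rado's theorem \cite{Oxley}, generic subspaces of the $V_x$ of dimensions $\tau d_x$ then have the property that those desired by $r$ are independent modulo $V_{S_r}$. Use them as beams. The same dimensions are realizable over some finite field \cite{Oxley}, which gives an index code.

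We need one elementary fact. Let $0=G_0\subseteq G_1\subseteq\dots\subseteq G_m$ be subspaces, and let $V$ be spanned by $w_i$ generic vectors from each $G_i$. For a fixed subspace $U$,
\begin{equation}\label{eq:flag}
\dim(U+V)=\min_{0\le i\le m}\Big[\dim(U+G_i)+\sum_{j>i}w_j\Big].
\end{equation}
The inequality $\le$ is clear. For the reverse, add the vectors to $U$ in order, and let $i$ be the last stage after which the span contains $G_i$. The span is then $U+G_i$, and each later vector raises the dimension by one.

{\it Chordal block.} Form the family $\T$ as in Theorem \ref{thm:main}. Suppose $V_1,\dots,V_{x-1}$ satisfy $g\ge f$, with equality on the members of $\T$ inside $[x-1]$. Let $\T_x$ be $\{x\}=T_0\subset\dots\subset T_m$, and put $c_i=f(x|T_i^-)$, which is nonincreasing in $i$. Let $V_x$ be spanned by $c_{i-1}-c_i$ generic vectors of $V_{T_i^-}$ for $1\le i\le m$, and $c_m$ generic vectors of $\C^\tau$. For $A\subseteq[x-1]$, (\ref{eq:flag}) gives
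\[
g(A,x)=\min\Big\{\tau,\ \min_i\big[g(A,T_i^-)+c_i\big]\Big\}.
\]
Each term is at least $f(A,x)$ by submodularity. Taking $A=T_i^-$ gives $g(T_i)\le f(T_i^-)+c_i=f(T_i)$. This completes the induction.

{\it Circular block.} Every integer polymatroid arises from a matroid by grouping its elements \cite{Oxley}. List the groups consecutively around the circle. We use the positroid envelope of Postnikov and Oh (\cite{Oh}, see \cite[Section 4.1]{ARW}). For any matroid on a cyclically ordered set, it is a real-representable matroid of the same rank that contains all its bases and has the same lexicographically first basis from every starting point. These bases determine the ranks of all cyclic intervals. The spans of the groups in a representation of the envelope therefore satisfy (\ref{eq:dom}).

{\it Gluing.} Order the blocks so that each meets the union of the earlier ones in at most one vertex $w$. Let $g_1$ be the arrangement built so far and $g_2$ that of the next block. Both give $V_w$ dimension $f(w)$, so we may assume that they share $V_w$. If there is no common vertex, omit $w$ and take $V_w=0$.

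Move the second arrangement by a generic invertible map that preserves $V_w$. For a subset $A_2$ of the block, $V_{A_2}$ becomes the span of $g_2(A_2)$ generic vectors, of which $g_2(A_2,w)-f(w)$ come from $\C^\tau$ and the rest from $V_w$. For a set $A_1$ of earlier vertices, (\ref{eq:flag}) gives
\[
g(A_1,A_2)=\min\big\{g_1(A_1)+g_2(A_2),\ \ g_1(A_1,w)+g_2(A_2,w)-f(w),\ \ \tau\big\}.
\]
Each term is at least $f(A_1,A_2)$ by submodularity. Dimensions within each part are unchanged, so (\ref{eq:dom}) persists.
\end{proof}

\begin{corollary}
A downlink with chordal interferer sets and its reciprocal uplink have the same DoF region.
\end{corollary}
\begin{proof}
In the uplink, base station $u$ has interferer set $\{e:u\in S_e\}$. This family has the same incidence graph, so it is chordal. By Theorems \ref{thm:main} and \ref{thm:blocks}, both regions are achieved with beams and filters that do not depend on the channel. Exchanging beams and filters turns a scheme for either direction into one for the other.
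\end{proof}

\section{Interference Diversity}\label{sec:mimo}

We return to cell-edge downlinks, $|S_e|\le1$, now with multiple antennas. Every user of cell $u$ has $N_u$ antennas. Each base station has at least as many antennas as any user that hears it. We assume that a channel coefficient $h$ has the same law as $-h$. This holds for Rayleigh fading, and for any law with an independent uniform phase. It is used only in the converse.

Let $\W_{uv}$ be the users of cell $u$ whose interferer is $v$, with $v=0$ for users who have none. Normalize by
\[
x_{uv}=d(\W_{uv})/N_u,\qquad \delta_u=D_u/N_u .
\]

\begin{theorem}\label{thm:mimo}
The DoF region is the set of $d\ge0$ such that $\delta_u\le1$ for all $u$ and, for all distinct $u,v\in[K]$,
\begin{equation}\label{eq:mimo}
x_{uv}+\delta_v\ \le\ 1+\Big(\frac{N_u}{N_v}-1\Big)^{+}\big(1-\delta_u-x_{vu}\big).
\end{equation}
\end{theorem}

The last term is the exact value of interference diversity. It is present only when the victim has more antennas than the users of the interfering cell.

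In the example of \cite[Section 6]{CB}, all base stations have two antennas. Macrocell $A$ serves two-antenna users $a_1,a_2$, who hear femtocells $B,C$ respectively. The femtocells serve single antenna users $b,c$, who hear no interference. Substituting in (\ref{eq:mimo}) answers the question left open there.

\begin{corollary}
The DoF region of this network is given by $d\ge0$, $d_b\le1$, $d_c\le1$, $d_{a_1}+d_{a_2}\le2$ and
\[
d_{a_1}+\tfrac12d_{a_2}+d_b\le2,\qquad \tfrac12d_{a_1}+d_{a_2}+d_c\le2 .
\]
When $d_b=d_c=1$, the macrocell has exactly $4/3$ DoF.
\end{corollary}

\subsection{Outer Bound}

The proof combines concavity in the number of statistically equivalent antennas, familiar from \cite{HJSV}, with sign changes of the channel, which were used for single antenna networks in \cite{NA}.

Fix $u\ne v$, and put $N=N_u$, $N'=N_v$. Let $R_u$ and $R_{uv}$ be the total rates of $\W_u$ and $\W_{uv}$. The symbols $\lesssim,\gtrsim$ hide terms that vanish as the code length $n$ grows. Create virtual antennas
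\[
Y_j=h_jX_u+g_jX_v+\text{noise},\qquad j=1,2,\dots,
\]
with independent noises and independent fading rows $h_j,g_j$, collected in $\HH$. Let $W$ be all messages of the two cells. For a subset $\A$ of them define
\[
F_\A(j)=\tfrac1nI(W;Y_1^n,\dots,Y_j^n\,|\,W_\A,\HH).
\]
We use three facts.
\begin{enumerate}
\item The antennas are exchangeable, and independent given $(W,\HH)$. Hence $F_\A$ is concave in $j$, with $F_\A(0)=0$ and $F_\A(j)\le j\Lambda$. By the chain rule it is nonincreasing in $\A$.
\item The first $N$ antennas can decode $\W_{uv}$, and the first $N'$ can decode $\W_{vu}$.
\item The $N$ observations $h_jX_u$, with noise of variance at most one, suffice to decode all of $\W_u$. To imitate any user of the cell, add noise and a simulated interferer with dummy messages. The same holds for $N'$ observations $g_jX_v$ and $\W_v$.
\end{enumerate}
The third fact gives $R_u\lesssim N\Lambda$, so $\delta_u\le1$. If $N\le N'$, then
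\[
N\Lambda\ge F_\emptyset(N)\gtrsim R_{uv}+F_{\W_u}(N)\ge R_{uv}+\frac N{N'}F_{\W_u}(N')\gtrsim R_{uv}+\frac N{N'}R_v ,
\]
which is (\ref{eq:mimo}).

Now let $N>N'$, and write $F=F_\A$ for $\A=\W_{uv}\cup\W_{vu}$. Revealing all of $\W_u$ shows that
\begin{equation}\label{eq:low}
F(N')\gtrsim R_v-R_{vu}.
\end{equation}
Add $N'$ \emph{mirrored} antennas $\widetilde Y_j=h_jX_u-g_jX_v+\text{noise}$, $j\le N'$, with fresh noise. The differences $(Y_j-\widetilde Y_j)/2$ are $N'$ observations of $X_v$ alone, so they decode $\W_v$. Subtracting $X_v$ from $Y_1,\dots,Y_N$ then decodes $\W_u$. Thus these $N+N'$ antennas decode all of $W$.

On the other hand, the mirrored antennas add little information. By conditional independence, the information that $\widetilde Y_j$ adds can only grow if we condition on just the antennas $Y_i$ with $i\le N$, $i\ne j$. By sign symmetry, these together with $\widetilde Y_j$ are distributed as $N$ ordinary virtual antennas. So each $\widetilde Y_j$ adds at most $F(N)-F(N-1)$. Using concavity,
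\begin{align*}
(R_u-R_{uv})+(R_v-R_{vu})&\lesssim F(N)+N'\big(F(N)-F(N-1)\big)\\
&\le F(N)+N'\,\frac{F(N)-F(N')}{N-N'} .
\end{align*}
Solving for $F(N)$ and using (\ref{eq:low}) gives
\begin{equation}\label{eq:key}
F(N)\gtrsim R_v-R_{vu}+\Big(1-\frac{N'}N\Big)(R_u-R_{uv}).
\end{equation}
Finally, the first two facts give
\begin{equation}\label{eq:up}
R_{uv}+F(N)\lesssim F_{\W_{vu}}(N)\le\frac N{N'}F_{\W_{vu}}(N')\lesssim\frac N{N'}\big(N'\Lambda-R_{vu}\big).
\end{equation}
Combine (\ref{eq:key}) and (\ref{eq:up}), divide by $\Lambda$, and let $n$ and then $P$ grow. The result is
\[
N'(x_{uv}+\delta_v)+(N-N')(\delta_u+x_{vu})\le N,
\]
which is (\ref{eq:mimo}). \qed

\subsection{Achievability}

As in \cite{CB}, interferers switch among transmit modes, and the tensor structure below descends from the antenna switching scheme of \cite{GWJ}. The difficulty on a general graph is that each cell must simultaneously switch for some neighbors, exploit the switching of others, and offer a null space to all of them.

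{\it Step 1: Dividing the null spaces.} Take a rational point of the region and put $z_u=1-\delta_u$. Add a silent cell $0$ with $z_0=1$ and $N_0=1$. By (\ref{eq:mimo}) we can write
\[
x_{uv}=c_{uv}+\Big(\frac{N_u}{N_v}-1\Big)p_{uv},\qquad 0\le c_{uv}\le z_v,\quad p_{uv}\ge0,
\]
with rational terms. Here $p_{uv}=0$ unless $v\ne0$, $N_u>N_v$ and $x_{uv}>0$, in which case $p_{uv}\le z_u-x_{vu}$. In all cases $c_{vu}+p_{uv}\le z_u$ for distinct $u,v\in[K]$.

Let $\nu$ clear all denominators, and give cell $u$ a set of $\nu z_u$ \emph{tokens}. For each $v$, choose two disjoint subsets of them: $\nu c_{vu}$ tokens \emph{lent to} $v$, and $\nu p_{uv}$ tokens \emph{spread over} $v$. Choices for different $v$ may overlap. Cell $0$ only lends.

{\it Step 2: Modes and tiles.} Let $m=\max_uN_u$, $\Sigma=\mathbb Z_m^K$ and $L=\prod_uN_u$. A block has $\nu L$ slots of each \emph{type} $\sigma\in\Sigma$, so $\tau=\nu L|\Sigma|$. Base station $u$ has generic precoders $\Pi_{u,s}$, $s\in\mathbb Z_m$, with $N_u$ columns each. It forms a matrix $\Theta_u\in\C^{N_u\times\tau}$. In a slot of type $\sigma$ it sends $\Pi_{u,\sigma_u}$ times the corresponding column of $\Theta_u$.

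Consider a token of $u$ that is spread over the set $I$ of cells. Its \emph{box} is the set of types with $\sigma_v\in\{1,\dots,N_u\}$ for $v\in I$ and $\sigma_v=0$ otherwise. For $v\in I$, let $C_v\subset\C^{N_u}$ be an MDS code of dimension $N_v$. In the space of functions on the box, define
\[
U=\bigotimes_{v\in I}C_v,\qquad Q^v=\C^{N_u}\otimes\bigotimes_{w\in I\setminus\{v\}}C_w,\qquad Q=U+\sum_{v\in I}Q^v .
\]
If $I$ is empty, the box is one point and $U=Q=\C$. The dimension $q$ of $U$ divides $L$. The quotients $Q^v/U$ are independent, with dimensions $q(N_u/N_v-1)$.

The token generates $L/q$ \emph{tiles} for each of the $|\Sigma|$ translates of its box. A tile $\beta$ embeds the functions on its box into $\C^\tau$, by sending the unit vector at $\sigma$ to a generic vector $b_{\beta,\sigma}$ supported on the slots of type $\sigma$. Denote the images by $U_\beta$, $Q_\beta^v$ and $Q_\beta$.

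{\it Step 3: A direct sum for each cell.} Fix $u\in[K]$. Take $Q_\beta$ for the tiles of its own tokens, and $U_\beta$ for the tiles of tokens lent to it. We claim that $\C^\tau$ is the direct sum of these spaces. Their dimensions add up to
\[
\nu L|\Sigma|\Big(z_u+\sum_v\Big(\frac{N_u}{N_v}-1\Big)p_{uv}+\sum_vc_{uv}\Big)=\tau ,
\]
so the claim is that a certain determinant, polynomial in the $b_{\beta,\sigma}$, is nonzero.

For each token involved, choose a set of types onto which its space $Q$ or $U$ projects bijectively, and translate this set along with the tiles. These sets cover every type equally often, hence exactly $\nu L$ times. Let the $b_{\beta,\sigma}$ be distinct unit vectors when $\sigma$ is in the set of $\beta$, and zero otherwise. The determinant is nonzero at this point. It is therefore nonzero for generic $b$, for all $u$ simultaneously.

Let $\Phi_u$ be the sum of the $U_\beta$ over the tiles of $u$. Let $\Psi_{uv}$ be the sum of $\Phi_u$, the $Q^v_\beta$ of its tiles spread over $v$, and the $U_\beta$ of the tiles that $v$ lends to $u$. By the claim,
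\[
\C^\tau/\Phi_u=\bigoplus_v\Psi_{uv}/\Phi_u,\qquad\dim(\Psi_{uv}/\Phi_u)=\tau x_{uv}.
\]
Base station $u$ chooses $\Theta_u$ to vanish on $\Phi_u$. Its values on a basis of $\Psi_{uv}/\Phi_u$ are the $\tau N_ux_{uv}$ data symbols for $\W_{uv}$.

{\it Step 4: Decoding.} It remains to show that any user in $\W_{uv}$ can find $\Theta_u$ on $\Psi_{uv}$. Let $H,G$ be its channel matrices from $u,v$, and let $Y$ be its noiseless output block. If $\phi$ is supported on slots with $\sigma_u=s$ and $\sigma_v=s'$, then
\[
Y\phi=H\Pi_{u,s}\Theta_u\phi+G\Pi_{v,s'}\Theta_v\phi ,
\]
where the last term is absent for $v=0$. The square matrix $H\Pi_{u,s}$ is almost surely invertible.

A tile lent by $v$ to $u$ is spread over neither $u$ nor $v$, so both modes are constant on it. Also $\Theta_v$ vanishes on its $U_\beta$. The user therefore recovers $\Theta_u$ on $U_\beta$.

Now take a tile of $u$ that is spread over $v$, and put $N=N_u$. The mode $s$ of $u$ is constant on it. Let $\xi$ run through a basis of $\bigotimes_{w\ne v}C_w$, and let $\phi_1,\dots,\phi_N$ be the images of $e_1\otimes\xi,\dots,e_N\otimes\xi$. As $\xi$ varies, these span $Q^v_\beta$. On the support of $\phi_k$ the mode of $v$ has a constant value $s_k$, and these $N$ values are distinct.

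Form the $N\times N$ matrix with columns $y_k=H\Pi_{u,s}\Theta_u\phi_k$. Since $\Theta_u$ vanishes on $U_\beta$, its rows lie in $C_v^\perp$, an MDS code of minimum weight $N_v+1$. The user observes
\[
y_k+G\Pi_{v,s_k}\Theta_v\phi_k,\qquad k=1,\dots,N.
\]
These are $N^2$ equations in $N(N-N_v)$ desired and $NN_v$ interfering unknowns. Their determinant is a polynomial in $G$ and the precoders of $v$.

Base station $v$ has at least $N$ antennas. So we may test this polynomial at $G=[\,I_N\ \ 0\,]$, with $\Pi_{v,s_k}$ selecting antennas $k,\dots,k+N_v-1$ modulo $N$. In a solution of the homogeneous system, each row of $[y_1\cdots y_N]$ then has at most $N_v$ nonzero entries, and hence is zero. The interfering unknowns then vanish too. The polynomial is thus nonzero, and for generic precoders it is nonzero for almost every $G$. The user recovers $\Theta_u$ on $Q^v_\beta$. This completes the proof of Theorem \ref{thm:mimo}. \qed

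\section{Conclusion}

The aligned reuse patterns and the four-cell alignment of \cite{CB} solve instances of one problem: routing null space dimensions to the users who need them. Seen this way, blind interference alignment becomes multicast, and for chordal or circular interference every cut of the multicast network is a valid converse. With multiple antennas, the additional gain from interference diversity is a single explicit term, and mirrored antennas show that nothing more is possible. Two natural cases remain open: planar layouts with corner users, and cells whose users have different numbers of antennas.

\end{document}
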